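\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the local limit theorem for\\[2mm]
geodesics in the configuration model}\\[5mm]
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
\noindent
Dereich and Ortgiese determined the local limit of first passage percolation on the configuration model, seen from one end of the geodesic between two uniform vertices and with that geodesic marked. We give a short proof of their theorem in which the explosive and the Malthusian regime follow from the same estimate. The proof explores only a bounded part of the graph and uses no limit theorem for distances. It also removes the uniform integrability assumption in the Malthusian regime.
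\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

First passage percolation, which goes back to Hammersley and Welsh~\cite{HW}, turns a graph into a random metric space by giving its edges independent weights. On a large random network one studies the geodesic between two uniform vertices, thought of as the route of a message from a sender to a recipient. For the configuration model with general weights, Bhamidi, van der Hofstad and Hooghiemstra~\cite{BHH} found the limit law of its weight and of its number of edges. The joint law of the distances to several targets was derived in~\cite{BGHK}.

Dereich and Ortgiese~\cite{DO} asked from which direction the message reaches the recipient. They showed that the neighbourhood of the recipient, with the geodesic coloured red, converges to a branching process with a red ray. Their proof, the only one we know of, has two separate halves. If the branching process explodes, they argue directly by exploring and rewiring the graph. If it grows exponentially, they use the joint limit law in~\cite[Proposition~3.2]{BGHK}. This law rests on the analysis in~\cite{BHH}, where neighbourhoods of size $\sqrt n$ are coupled to branching processes and their collisions are approximated by a Poisson process.

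In this article we show that neither regime requires information about the distance to the sender. Explore a large ball around the recipient, whose size does not grow with $n$, and list the edges leaving it in the order in which a flow from the recipient finishes crossing them. By a switching argument, an earlier edge is at least as likely to carry the geodesic as a later one. So the law of the exit edge is a mixture of uniform laws on initial segments of the list. We do not have to identify the mixture, because the initial segments are all divided among the branches of the tree in nearly the same proportions. The only exceptions are the very short segments in the Malthusian regime, and choosing the radius of the ball at random makes them negligible.

The switching is the one used for the explosive regime in~\cite[Section~3]{DO}, where it shows that, in a given set of half-edges, the one closest to the sender is uniform. Our analysis of the explosive tree also adapts arguments from that section. The explosive case is related to the `winner takes it all' phenomenon of~\cite{DH}. Writing a decreasing law as a mixture of uniform laws is Khinchin's classical device, and random radii are a familiar averaging trick. What is new is the use of the switching to obtain monotonicity, and the resulting reduction of both regimes to counting in the limiting tree.

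\subsection{Local convergence of coloured graphs}

Graphs are locally finite multigraphs with a root $o$ and positive edge weights $w(e)$. For a vertex $v$ we write $|v|$ for its graph distance from $o$, and $S_v$ for the least total weight of a path from $o$ to $v$. A path of least weight between its endpoints is a \emph{geodesic}. The \emph{$R$-truncation} $G|_{\le R}$ is the subgraph induced by $\{v:|v|\le R\}$, with its root, its weights and, if present, its colours.

\begin{defi}
Let $o$ and $u$ be independent uniform vertices of a finite weighted graph $G$. Root $G$ at $o$, colour an edge red if it lies on a geodesic from $o$ to $u$, and colour it black otherwise. The result $\cG$ is the \emph{geodesic neighbourhood} of $G$.
\end{defi}

\begin{defi}
Random coloured graphs $\cG_n$ \emph{converge locally} to $\cT$ if, for every $R\in\N$,
\[
\dtv(\cG_n|_{\le R},\cT|_{\le R})\to0 .
\]
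Here $\dtv$ is the infimum, over all couplings, of the probability that there is no isomorphism preserving root, weights and colours.
\end{defi}

\subsection{Main results}

Attach a possibly random number of half-edges to each of $n$ vertices, with an even total, and pair the half-edges uniformly at random. We assume that the empirical degree distribution and its mean converge in probability to a law $\cD$ and to its mean, which lies in $(0,\infty)$. Give the edges independent weights with an atomless law $\mu$ on $(0,\infty)$. We call the weighted graph $G_n$ and its geodesic neighbourhood $\cG_n$. Almost surely there is no nontrivial integer linear relation between the weights, so geodesics are unique.

Let $D$ have law $\cD$, let $\P(D^*=k)=k\P(D=k)/\E[D]$, and put $\nu=\E[D^*-1]$. Let $T^*$ be the Galton--Watson tree with offspring law $D^*-1$ and independent $\mu$-distributed weights. The tree $T$ is defined in the same way, except that its root has $D$ children. We write $T(x)$ for the subtree formed by $x$ and its descendants, and set
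\[
\cS=\{T\text{ is infinite}\},\qquad \zeta=\P(\cS),\qquad
\tau=\inf\{s:\#\{v\in T:S_v<s\}=\infty\}.
\]
The two regimes are the following.
\begin{description}
\item[(EXP)] \emph{Explosion:} $\P(\tau<\infty)>0$.
\item[(MG)] \emph{Malthusian growth:} $\nu>1$ and $\E[D^2\log_+D]<\infty$.
\end{description}
Both imply $\P(D\ge3)>0$, since a path with i.i.d.\ positive weights does not explode. In each regime we specify a random ray of $T$ on $\cS$ through the conditional probability $\theta(x)$, given $T$, that it visits $x$. Off $\cS$ we put $\theta=0$.

\medskip\noindent
{\bf The ray in the case with explosion.}
Almost surely on $\cS$, the time $\tau$ is finite and exactly one ray $\xi=(\xi_0=o,\xi_1,\dots)$ has total weight $\tau$; see Lemma~\ref{le:ray}. We put $\theta(x)=\1\{x\in\xi\}$.

\medskip\noindent
{\bf The ray in the case with Malthusian growth.}
Let $\la>0$ solve $\nu\int e^{-\la a}\mu(da)=1$. The martingale limits
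\[
M(x)=\lim_{k\to\infty}\sum_{v\in T(x),\,|v|=k}e^{-\la(S_v-S_x)}
\]
satisfy $M(o)=\sum_{|x|=R}e^{-\la S_x}M(x)$, and $M(o)>0$ almost surely on $\cS$; see Proposition~\ref{prop:nerman}. We put $\theta(x)=e^{-\la S_x}M(x)/M(o)$. There is no explosion in this regime. Indeed, $\rho=\nu\int e^{-2\la a}\mu(da)<1$, and for $k\ge1$
\begin{equation}\label{eq:speed}
\P(\exists v\in T:|v|=k,\ S_v\le s)\le e^{2\la s}\,\E\sum_{|v|=k}e^{-2\la S_v}
=\frac{\E[D]}{\nu}\,e^{2\la s}\rho^k .
\end{equation}

\medskip
In both regimes the limit $\cT$ is obtained as follows. If $T$ is infinite and an independent event of probability $\zeta$ occurs, the ray is coloured red. All remaining edges are black.

\begin{thm}\label{thm:main}
Under {\rm(EXP)} or {\rm(MG)}, the geodesic neighbourhoods $\cG_n$ converge locally to $\cT$.
\end{thm}

\begin{rem}
This contains the main theorem of~\cite{DO}. There the Malthusian regime requires $\nu>1$ and uniform integrability of $D_n^2\log D_n$, where $D_n$ is the degree of a uniform vertex. That condition implies (MG) by Fatou's lemma. It is strictly stronger: for example, it excludes a single vertex of degree $n^{2/3}$.
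\end{rem}

Section~\ref{sec:expl} proves the estimate common to both regimes. We apply it under (MG) in Section~\ref{sec:mg} and under (EXP) in Section~\ref{sec:exp}.

\section{The exploration}\label{sec:expl}

We use two standard facts about the configuration model.
\begin{description}
\item[(F1)] One can couple $(G_n,o)$ with $T$ so that, for every fixed $k$, their weighted $k$-truncations are isomorphic with probability tending to one.
\item[(F2)] The largest component $C_{\max}$ of $G_n$ satisfies $\#C_{\max}/n\to\zeta$ in probability.
\end{description}
These are Lemma~4 and Theorem~1 of~\cite{BR}. For (F1), let the depth of the coupling grow slowly with $n$ and give corresponding edges equal weights. Random degrees are covered by conditioning on them.

\subsection{The explored set and its exit edge}

Fix $R\in\N$ from now on. The following definitions apply to both $G_n$ and $T$. They depend on a parameter $m\in\N$, which we suppress and which tends to infinity after $n$. We first choose a radius $t$.
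\begin{itemize}
\item Under (MG), $t=mU$, where $U$ is uniform on $(0,1)$ and independent of everything else. The same $U$ is used for $G_n$ and $T$.
\item Under (EXP), $t$ is the $m$th smallest value of $S_v$ in the component of $o$, or the largest value if this component has fewer than $m$ vertices.
\end{itemize}
The explored set
\[
A=\{v:S_v\le t\text{ or }|v|\le R\}
\]
is almost surely finite. Let $L$ be the set of edges $e$ with one endpoint $e^-$ in $A$ and the other endpoint $e^+$ outside $A$. For $e\in L$ and $r\in[0,\infty]$ put
\[
s_e=\min(S_{e^-},t)+w(e),\qquad L(r)=\{e\in L:s_e\le t+r\}.
\]
Every $s_e$ exceeds $t$, so $L(0)=\emptyset$.

The \emph{exploration} records $o$, $t$, $A$, the weighted edges inside $A$, and the inner half-edge and the weight of each $e\in L$. We name the edges of $L$ by their inner half-edges. The exploration determines the numbers $s_e$. Moreover,
\begin{equation}\label{eq:local}
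\begin{minipage}{0.85\textwidth}
the exploration does not change if we alter the graph outside $A$, or the outer endpoints of the edges in $L$.
\end{minipage}
\end{equation}
Indeed, a path from $o$ that has just crossed its first edge of $L$ has weight more than $t$ and more than $R$ edges, wherever that edge leads.

Now consider $G_n$, and let $\cF$ be the $\sigma$-field generated by its exploration. For $e\in L$ let $X_e$ be the least weight of a path from $e^+$ to $u$ that avoids $A$, with $X_e=\infty$ if there is none. Some $X_e$ is finite precisely when $u$ is connected to $o$ and $u\notin A$. In this case we define the \emph{exit edge}
\[
H=\operatorname*{arg\,min}_{e\in L}\,(s_e+X_e),
\]
and otherwise $H$ takes a dummy value. The minimiser is almost surely unique, because $w(e)$ occurs only in the sum indexed by $e$. Write $p_e=\P(H=e\mid\cF)$ and $p(B)=\sum_{e\in B}p_e$ for $B\subset L$.

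\begin{lemma}\label{le:exit}
Almost surely, the following hold.
\begin{enumerate}
\item[\rm(a)] If $H\in L$ and $S_{H^-}\le t$, then the geodesic from $o$ to $u$ runs inside $A$ to $H^-$, crosses $H$, and then avoids $A$. In particular, $S_{H^+}=s_H$.
\item[\rm(b)] If $e,f\in L$ and $s_e\le s_f$, then $p_e\ge p_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A path from $o$ to $u$ that leaves $A$ for the last time through $e$ has weight at least $s_e+X_e\ge s_H+X_H$. If $S_{H^-}\le t$, then the geodesic to $H^-$ lies in $A$, and a path of the stated form attains this bound.

(b) Given the degrees, fix two half-edges. Exchange their partners, letting each of the two keep the weight of its edge, and do nothing if they are paired with each other. This involution preserves the law of $(G_n,o,u,U)$. If the two half-edges are the inner halves of $e,f\in L$, then by~\eqref{eq:local} it preserves the exploration. It exchanges $X_e$ and $X_f$ and fixes all other $X_g$.

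Suppose that $H=f$ before the exchange. The sums indexed by $e$ and $f$ after the exchange are the first and last terms in
\[
s_e+X_f\le s_f+X_f<s_e+X_e\le s_f+X_e .
\]
The other sums are unchanged, so $H=e$ afterwards. Hence $p_f\le p_e$.
\end{proof}

\subsection{Reduction to the branching process}

In the tree $T$, for $|x|=R$ and $\eps\ge0$, define
\begin{gather*}
L^x=\{e\in L:e^-\in T(x),\ S_{e^-}\le t\},\\
\Delta_\eps=\sup_{r\ge\eps:\ L(r)\ne\emptyset}\ \sum_{|x|=R}
\Bigl|\frac{\#(L^x\cap L(r))}{\#L(r)}-\theta(x)\Bigr|,
\end{gather*}
with $\sup\emptyset=0$. Thus $\Delta_\eps\le2$, and $\Delta_\eps$ does not depend on $n$. If $T$ is finite, then $L=\emptyset$ and $\Delta_\eps=0$ for all large $m$.

\begin{prop}\label{prop:main}
For every $\eps\ge0$,
\[
\limsup_{n\to\infty}\dtv(\cG_n|_{\le R},\cT|_{\le R})
\le\limsup_{m\to\infty}\Bigl(\E[\Delta_\eps]+\limsup_{n\to\infty}\P(H\in L(\eps))\Bigr).
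\]
\end{prop}

\begin{proof}
Fix $m$ and use the coupling (F1). Since $A$ is finite in $T$, property~\eqref{eq:local} shows that the two explorations are isomorphic on an event $\Omega_n$ with $\P(\Omega_n)\to1$. We identify them on $\Omega_n$. Note also that $\E[\#A]/n\to0$ in $G_n$.

Let $q$ be the conditional law of the colouring of $\cT|_{\le R}$ given $T$. For $|x|=R$ it gives mass $\zeta\theta(x)$ to the colouring in which exactly the path from $o$ to $x$ is red, and it gives mass $1-\zeta\1_\cS$ to the black colouring. Let $q_n$ be the conditional law of the colouring of $\cG_n|_{\le R}$ given $\cF$. On $\Omega_n$ the set $A$ induces a tree, so by Lemma~\ref{le:exit}(a) the path to $x$ has $q_n$-mass at least $p(L^x)$. The black colouring has $q_n$-mass at least $1-p(L)-\#A/n$, the conditional probability that $u$ is not connected to $o$. As $\sum_{|x|=R}\theta(x)=\1_\cS$, the total variation distance between $q$ and $q_n$ satisfies, on $\Omega_n$,
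\begin{equation}\label{eq:tv}
\sum_c\bigl(q(c)-q_n(c)\bigr)_+
\le\sum_{|x|=R}\bigl(\theta(x)p(L)-p(L^x)\bigr)_++|p(L)-\zeta\1_\cS|+\frac{\#A}{n}.
\end{equation}
Since $G_n|_{\le R}$ is $\cF$-measurable, we may resample the two colourings from an optimal coupling of $q$ and $q_n$. So $\dtv(\cG_n|_{\le R},\cT|_{\le R})$ is at most $\P(\Omega_n^c)$ plus the expectation of~\eqref{eq:tv} on $\Omega_n$.

For the first term on the right of~\eqref{eq:tv}, consider the level sets $\Lambda_y=\{e\in L:p_e>y\}$, for which $p(B)=\int_0^1\#(B\cap\Lambda_y)\,dy$. By Lemma~\ref{le:exit}(b), each $\Lambda_y$ equals $L(r)$ for some $r\ge0$. Hence
\[
\sum_{|x|=R}\bigl(\theta(x)\#\Lambda_y-\#(L^x\cap\Lambda_y)\bigr)_+
\le\Delta_\eps\,\#\Lambda_y+\#(L(\eps)\cap\Lambda_y),
\]
where the first summand suffices if $r\ge\eps$ and the second if $r<\eps$. Integrating over $y$ bounds the first term by $\Delta_\eps+p(L(\eps))$. Its expectation on $\Omega_n$ is therefore at most $\E[\Delta_\eps]+\P(H\in L(\eps))$.

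For the second term, note that
\[
p(L)\le\1\{L\ne\emptyset\}\,\E[\#C_{\max}/n\mid\cF],\qquad
\E[p(L)]\ge\E[(\#C_{\max}/n)^2]-\E[\#A]/n .
\]
By (F2) it follows that, as $n\to\infty$,
\begin{align*}
\E|p(L)-\zeta\1_\cS|&=2\,\E\bigl(p(L)-\zeta\1_\cS\bigr)_++\zeta^2-\E[p(L)]\\
&\le2\,\P(T\text{ is finite and }L\ne\emptyset\text{ in }T)+o(1).
\end{align*}
The last probability tends to zero as $m\to\infty$.
\end{proof}

\section{The case without explosion}\label{sec:mg}

We use the classical law of large numbers for general branching processes.

\begin{prop}[Biggins, Nerman]\label{prop:nerman}
Assume {\rm(MG)}, and let $M^*$ be the martingale limit at the root of $T^*$. Then $M^*>0$ almost surely on $\{\#T^*=\infty\}$. For $r\in[0,\infty]$, let $Z_s(r)$ count the edges of $T^*$ from a parent $v$ to a child $v'$ with $S_v\le s<S_{v'}\le s+r$. Then, as $s\to\infty$,
\[
e^{-\la s}Z_s(r)\to c(r)M^*\ \text{ in probability},\qquad
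c(r)=\frac{\int_0^\infty e^{-\la a}\mu((a,a+r])\,da}{\int ae^{-\la a}\,\mu(da)} .
\]
\end{prop}

Positivity is Biggins' theorem~\cite{Big,Lyons}, whose moment condition follows from $\E[D^*\log D^*]<\infty$. The convergence is Nerman's weak law~\cite[Theorem~3.1]{Ner} for the characteristic that counts, at age $a$, the edges to children with weight in $(a,a+r]$. This characteristic is c\`adl\`ag and bounded by the number of children, and $\mu$ is non-lattice. For the identification of Nerman's limit variable with $M^*$, see~\cite[Theorem~3.3]{Gat}. The function $c$ is nondecreasing and continuous on $[0,\infty]$, and $c(r)>0$ for $r>0$.

\begin{proof}[Proof of Theorem~\ref{thm:main} under {\rm(MG)}]
Fix $\eps\in(0,1)$. We bound the two terms in Proposition~\ref{prop:main}.

In $T$, as $m\to\infty$, the radius $t=mU$ eventually exceeds $\max_{|v|\le R}S_v$. From then on $s_e=S_{e^+}$ for all $e\in L$, and the sets $L^x$ partition $L$. Condition on $U$ and $T|_{\le R}$, and apply Proposition~\ref{prop:nerman} to each $T(x)$ with $|x|=R$. This gives
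\[
e^{-\la t}\,\#(L^x\cap L(r))\to c(r)\,e^{-\la S_x}M(x)\quad\text{in probability}.
\]
The convergence is uniform in $r\in[0,\infty]$, because the left side is monotone in $r$ and the limit is continuous. Summing over $x$ gives $e^{-\la t}\#L(r)\to c(r)M(o)$, also uniformly. On $\cS$ and for $r\ge\eps$, this limit is at least $c(\eps)M(o)>0$. Taking ratios shows that $\Delta_\eps\to0$ in probability, so $\E[\Delta_\eps]\to0$.

Next, choose $K\in\N$ with $e^{4\la}\rho^K<1$. Let $F$ be the event that, in $G_n$, all vertices with $|v|\le R$ have $S_v\le t$, and every self-avoiding path of $Km$ edges from $o$ has weight more than $2m$. By (F1) and~\eqref{eq:speed},
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P(F^c)=0 .
\]
On $F\cap\{H\in L(\eps)\}$, Lemma~\ref{le:exit}(a) shows that $H^+$ lies on the geodesic from $o$ to $u$ and that $t<S_{H^+}\le t+\eps\le2m$. So $t\in[S_v-\eps,S_v)$ for one of the first $Km$ vertices $v$ of this geodesic. But $t$ is uniform on $(0,m)$ and independent of $(G_n,o,u)$. Therefore
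\[
\P(H\in L(\eps))\le\P(F^c)+Km\cdot\frac{\eps}{m}.
\]
The bound in Proposition~\ref{prop:main} is thus at most $K\eps$. Since $K$ does not depend on $\eps$, the theorem follows.
\end{proof}

\section{The case with explosion}\label{sec:exp}

Assume (EXP). We will use Proposition~\ref{prop:main} with $\eps=0$. As $L(0)=\emptyset$, it suffices to show that $\Delta_0\to0$ in probability on $\cS$. This section is therefore only about the tree $T$.

\subsection{Two lemmas on the branching process}

The lemmas are versions of statements in~\cite[Section~3.2]{DO}, and we include their proofs.

\begin{lemma}\label{le:ray}
Almost surely on $\cS$, we have $t\uparrow\tau<\infty$ as $m\to\infty$, no vertex has $S_v=\tau$, and the subtree $\{v:S_v<\tau\}$ contains exactly one ray $\xi$. This is the only ray of total weight $\tau$.
\end{lemma}

\begin{proof}
A tree fails to explode if and only if all subtrees at the children of its root fail to explode. So the probability that $T^*$ does not explode is a fixed point of the strictly convex generating function of $D^*-1$. By (EXP) it is less than one, so it equals the extinction probability. Hence $\tau<\infty$ almost surely on $\cS$.

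On $\cS$ exactly $m$ vertices satisfy $S_v\le t$, so $t$ increases strictly to $\tau$. Thus $\{v:S_v<\tau\}$ is infinite, and it contains a ray $\xi$ by K\H{o}nig's lemma. No ray has weight less than $\tau$, so the rays in this subtree are exactly those of weight $\tau$. Every vertex $x$ on such a ray satisfies $S_x+\tau_x=\tau$, where $\tau_x$ is the explosion time of $T(x)$ measured from $x$.

Condition on the unweighted tree, and let $x\ne y$ with $|x|=|y|$. The weight of the edge from $y$ to its parent is an atomless summand of $S_y$ and does not enter $S_x$, $\tau_x$ or $\tau_y$. So almost surely, for all such pairs, $S_x+\tau_x$ is infinite or differs from both $S_y$ and $S_y+\tau_y$. Taking $x\in\xi$ shows that no $y\notin\xi$ has $S_y=\tau$ or lies on a ray of weight $\tau$.
\end{proof}

\begin{lemma}\label{le:many}
For every $\delta>0$, we have $\#L(\delta)\to\infty$ in probability on $\cS$ as $m\to\infty$.
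\end{lemma}

\begin{proof}
By decreasing $\delta$ we may assume that $\beta=\E[\mu((\delta,\infty))^{D^*-1}]>0$. Given the exploration, the trees $T(e^+)$, $e\in L$, are independent copies of $T^*$, by~\eqref{eq:local}. So with conditional probability $\beta^{\#L(\delta)}$, all edges from the vertices $e^+$, $e\in L(\delta)$, to their children have weight more than $\delta$. Since $S_{e^+}\ge s_e>t$ for all $e\in L$, only finitely many vertices then have $S_v\le t+\delta$. Hence, for every $k$,
\[
\beta^k\,\P(L\ne\emptyset,\ \#L(\delta)\le k)\le\P(L\ne\emptyset,\ \tau\ge t+\delta).
\]
The right side tends to zero, because $t\uparrow\tau<\infty$ on $\cS$ and $L$ is eventually empty off $\cS$. On $\cS$ the set $L$ is never empty, so the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} under (EXP)}

\begin{proof}
Work on $\cS$ and put $x=\xi_R$, so that $\theta(x)=1$. As $m\to\infty$, the set $A\setminus T(x)$ increases to
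\[
\{v\notin T(x):S_v<\tau\text{ or }|v|\le R\},
\]
which is finite by Lemma~\ref{le:ray} and K\H{o}nig's lemma. Once $t\ge S_x$, all vertices of $A\cap T(x)$ have $S_v\le t$. Hence, for all large $m$, the set $L\setminus L^x$ is one fixed finite set $B$.

For $e\in B$ we have $S_{e^+}>t$ for all large $m$, so $S_{e^+}>\tau$ by Lemma~\ref{le:ray}. Consequently
\[
s_e-t=\min\bigl(S_{e^+}-t,\,w(e)\bigr)\ge\min\bigl(S_{e^+}-\tau,\,w(e)\bigr)>0 .
\]
So there is a random $\delta_0>0$, not depending on $m$, such that $B\cap L(\delta_0)=\emptyset$ for all large $m$. Each $L(r)$ then either lies in $L^x$, or contains $L(\delta_0)$ and has at most $\#B$ elements outside $L^x$. Therefore, for all large $m$,
\[
\Delta_0\le\frac{2\,\#B}{\max(1,\#L(\delta_0))}.
\]
By Lemma~\ref{le:many}, the right side tends to zero in probability on $\cS\cap\{\delta_0\ge\delta\}$ for every $\delta>0$, and hence on $\cS$. Thus $\E[\Delta_0]\to0$, and Proposition~\ref{prop:main} completes the proof.
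\end{proof}

\end{document}
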